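\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Aut}{\mathrm{Aut}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Integral twisted second homology in every rank]
{The integral twisted second homology of the automorphism group of a free group in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the second homology of $\mathrm{Aut}\,F_n$ with coefficients in the abelianization of $F_n$ and in its dual, over the integers and for every $n$. Both sequences of groups become constant exactly at $n=6$.
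\end{abstract}

\maketitle

\section{Introduction}

Write $F_n$ for the free group on $n$ generators and $\Aut F_n$ for its automorphism group. Much is known about the homology of this group with constant coefficients. Gersten \cite{Ger} found the Schur multiplier of the index two subgroup $\mathrm{Aut}^+F_n$ for $n\ge5$, Hatcher and Vogtmann \cite{HV} proved stability in a linear range, and Galatius \cite{Gal} identified the stable homology. Hepworth \cite{Hep} and Wang \cite{Wan} studied classes near the edge of the stable range. The coefficients considered here are the abelianization $H$ of $F_n$ and its dual $H^*=\Hom(H,\Z)$.

Satoh \cite{Sa1} computed the first homology with these coefficients. In particular,
\begin{equation}\label{H1}
H_0(\Aut F_n,H)=H_1(\Aut F_n,H)=0\qquad(n\ge4).
\end{equation}
In \cite{Sa2} he proved that, for $n\ge6$, both second homology groups vanish after tensoring with $L=\Z[\frac12]$. We remove the localization as well as the restriction on $n$.

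\begin{thm}\label{main}
The groups $H_2(\Aut F_n,H)$ and $H_2(\Aut F_n,H^*)$ are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
n & H_2(\Aut F_n,H) & H_2(\Aut F_n,H^*)\\ \hline
1 & \Z/2 & \Z/2\\
2 & (\Z/2)^3\oplus\Z/3 & (\Z/2)^3\oplus\Z\\
3 & (\Z/2)^3\oplus\Z/12 & (\Z/2)^5\\
4 & \Z/2\oplus\Z/4 & (\Z/2)^3\\
5 & \Z/2 & (\Z/2)^2\\
\ge6 & 0 & \Z/2
\end{array}
\]
\end{thm}

This gives the exact range of Satoh's theorem. Since $H_3(F_n\rtimes\Aut F_n,\Z)$ is the direct sum of $H_3(\Aut F_n,\Z)$ and $H_2(\Aut F_n,H)$, it also gives a sharp statement about holomorphs.

\begin{cor}
The group $H_2(\Aut F_n,H\otimes L)$ vanishes if and only if $n\ne2,3$, and $H_2(\Aut F_n,H^*\otimes L)$ vanishes if and only if $n\neq2$. The projection $F_n\rtimes\Aut F_n\to\Aut F_n$ induces an isomorphism on $H_3(-,\Z)$ if and only if $n\ge6$.
\end{cor}

The stable values in Theorem \ref{main} were known. Stable vanishing for $H$ is due to Hatcher and Wahl \cite{HW}, and was generalized by Djament and Vespa \cite{DV}. The stable value $\Z/2$ for $H^*$ follows from the integral computation of Randal-Williams \cite{RW}. By the stability theorem of Randal-Williams and Wahl \cite{RWW}, these values are attained for $n\ge8$. Jensen \cite{Jen} showed that $H_2(\Aut F_n,H\otimes\Q)=0$ for all $n$. To our knowledge, the integral groups had not been determined for $2\le n\le7$. Our proof does not use any stability theorem.

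The plan of the proof is as follows. As in \cite{Sa2}, we combine Gersten's presentation with a five-term exact sequence, and reduce a generating set of a module of relations. Satoh applies this method to a free group which maps onto $\mathrm{Aut}^+F_n$. We apply it to an amalgam of two finite subgroups of $\Aut F_n$. This amalgam comes from the degree one part of the complex of Hatcher and Vogtmann \cite{HV}, which also underlies the presentation in \cite{AFV}. Very few relations then remain, and we never need to divide by $2$. The outcome is an upper bound for the order of each group with $n\ge3$. We show that the bound is attained by evaluating characteristic classes on cycles carried by finite subgroups. The unstable class in rank five turns out to survive in $H_2(GL(5,\F_2),\F_2^5)$, so it is detected by the non-split extension studied by Dempwolff \cite{Dem}.

Section \ref{tools} contains the constructions common to $H$ and $H^*$. The two computations are carried out in Section \ref{proof}.

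\tableofcontents

\section{Tools for the computation}\label{tools}

We begin with notation and some explicit homology classes. Next we describe the amalgam and its module of relations. The section ends with three ways of detecting homology classes. For standard facts on group homology, see \cite{Bro}.

\vspace{1em}

Put $G=\Aut F_n$, acting on the left. Fix a basis $x_1,\dots,x_n$ of $F_n$, and let $e_i\in H$ and $e_i^*\in H^*$ be the corresponding bases. The letter $M$ stands for $H$ or $H^*$, and $m_i$ stands accordingly for $e_i$ or $e_i^*$. Put $V=H/2H$. The coordinates of $u\in V$ and $\phi\in V^*$ are written $u_i$ and $\phi_i$.

Let $\iota_i$ invert $x_i$, let $s_{ij}$ exchange $x_i$ and $x_j$, and let $E_{ij}$ send $x_i$ to $x_ix_j$. Basis elements which are not mentioned are always fixed. Thus $E_{ij}e_i=e_i+e_j$ and $E_{ij}e_j^*=e_j^*-e_i^*$. We also use the involution
\[ \tau:\quad x_1\mapsto x_1^{-1},\qquad x_2\mapsto x_1^{-1}x_2x_1 . \]
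The group of signed permutations of $k$ basis elements is denoted by $B_k$.

Consider the graph with two vertices joined by $r$ edges. Its fundamental group is generated by the loops $l_{ij}$ which go out along the $i$th edge and return along the $j$th. They satisfy $l_{ij}l_{jk}=l_{ik}$. The symmetric group $\Sigma_r$ acts on the graph, whose first homology and cohomology are $\ker(\Z^r\to\Z)$ and $\Z^r/\Z$. We embed $\Sigma_3$ in $G$ by setting $(x_1,x_2)=(l_{31},l_{32})$. Then $(12)=s_{12}$, and $\theta=(123)$ is given by
\[ \theta:\quad x_1\mapsto x_1^{-1}x_2,\qquad x_2\mapsto x_1^{-1}. \]
We embed $\Sigma_4$ by setting $(x_1,x_2,x_3)=(l_{12},l_{23},l_{34})$, and put $\rho=(1234)$. Since $H_2(\Sigma_r,\Z^r)=H_2(\Sigma_{r-1},\Z)=0$ for $r=3,4$, the connecting homomorphism is an injection
\begin{equation}\label{conn}
H_2(\Sigma_r,\Z^r/\Z)\hookrightarrow H_1(\Sigma_r,\Z)=\Z/2\qquad(r=3,4).
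\end{equation}

Suppose that $g\in G$ has order $r$ and that $(1+g+\dots+g^{r-1})m=0$. Then $m$ defines an element of $H_2(\la g\ra,M)$, which vanishes precisely when $m\in(1-g)M$. We write $[g;m]$ for its image in $H_2(G,M)$. If $\alpha,\beta\in G$ commute and fix $m$, we write $\la\alpha,\beta;m\ra$ for the class of the corresponding torus with coefficient $m$. Both symbols are additive in $m$. They are unchanged if we conjugate the group elements by some $\kappa\in G$ and replace $m$ by $\kappa m$.

\begin{lem}\label{torus}
Let $\alpha$ and $\beta$ commute and fix $m\ne0$.
\begin{enumerate}
\item[(i)] If $\kappa$ commutes with $\alpha$ and $\beta$, then $\la\alpha,\beta;(\kappa-1)m\ra=0$.
\item[(ii)] If an involution $g$ conjugates $\alpha$ and $\beta$ to their inverses and $gm=-m$, then
\[ \la\alpha,\beta;m\ra=[g;m]+[g\alpha;m]+[g\beta;m]+[g\alpha\beta;m]. \]
\end{enumerate}
\end{lem}

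\begin{proof}
Part (i) follows from conjugation invariance. For (ii) it suffices to treat the group $\Z^2\rtimes\la g\ra$ with the sign module $\Z^-$. This is the orbifold group of a sphere with four cone points of order two. Its homology relative to the four cone groups is that of a four-holed sphere relative to the boundary. With coefficients in $\Z^-$, the latter vanishes in degrees $\ge2$. Hence $H_2(\Z^2\rtimes\la g\ra,\Z^-)=(\Z/2)^4$, with the four terms on the right as a basis.

The automorphisms which fix $\Z^2$ pointwise permute this basis transitively and fix the torus class. So the torus class is zero or the sum of the basis. It is not zero, because in the homology of the quotient $(\Z/2)^2\times\la g\ra$ it generates the K\"unneth summand $H_2((\Z/2)^2,\Z)\otimes H_0(\la g\ra,\Z^-)$.
\end{proof}

We name the following classes, in every rank in which they are defined:
\begin{gather*}
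a_k=[\iota_1\cdots\iota_k;m_1]\quad(k=1,2,3),\qquad a'=[\tau;m_1],\qquad b=[\iota_1s_{23};m_1],\\
c=\la\iota_2,s_{34};m_1\ra,\qquad d=\la s_{23},s_{45};m_1\ra,\qquad \gamma=[\rho;m_1].
\end{gather*}
All of them except possibly $\gamma$ are killed by $2$. For $M=H$ we also put $t=[\theta;e_1]$. These classes are compatible with increasing $n$. As a $\la\rho\ra$-module, $M$ is the sum of a trivial module and a copy of $\Z[\rho]/(1+\rho+\rho^2+\rho^3)$ generated by $m_1$. Hence $\gamma$ generates the image of $H_2(\la\rho\ra,M)=\Z/4$.

\vspace{1em}

A \emph{rose} is a basis of $F_n$ up to order and inversion of its elements. A \emph{theta} is a set of three roses of the form $\{x,y,\dots\}$, $\{xy,y,\dots\}$, $\{x,xy,\dots\}$, with the same remaining elements. Let $Y$ be the bipartite graph in which each theta is joined to its three roses. It is connected by Nielsen's theorem, and $G$ acts transitively on its edges. The stabilizers of the standard rose, of an adjacent theta, and of the edge between them are
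\[ B=B_n,\qquad D=\Sigma_3\times B_{n-2},\qquad C=\la s_{12}\ra\times B_{n-2}. \]
By Bass--Serre theory, $\widetilde G=B*_CD$ maps onto $G$ with kernel $\pi_1Y$. Put $Z_M=(H_1(Y,\Z)\otimes M)_G$. We have the five-term exact sequence
\begin{equation}\label{five}
H_2(\widetilde G,M)\to H_2(G,M)\to Z_M\xrightarrow{\ \varphi\ }H_1(\widetilde G,M)\to H_1(G,M)\to0 .
\end{equation}
Let $I_M$ be the image of the first map, so that $H_2(G,M)/I_M\cong\ker\varphi$.

\begin{lem}\label{image}
For $n\ge3$, the group $I_M$ is generated by those of $a_1,a_2,a_3,b,c,d$ which are defined, together with $t$ if $M=H$. Moreover, $a_3=a_1$ for $n\ge4$, $c=0$ for $n\ge5$, and $d=0$ for $n\ge6$.
\end{lem}

\begin{proof}
The groups $H_1(B_k,\Z)$ are elementary abelian $2$-groups, and each embeds in the next. The Schur multiplier $H_2(B_k,\Z)$ is an elementary abelian $2$-group generated by the tori of those pairs $(\iota_1,\iota_2)$, $(\iota_1,s_{23})$, $(s_{12},s_{34})$ which lie in $B_k$; see \cite{IY}. By Shapiro's lemma,
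\begin{equation}\label{shap}
H_*(B,M)=H_*(\la\iota_1\ra\times B_{n-1},\Z m_1).
\end{equation}

As a $D$-module, $M=M'\oplus M''$, where $M'$ is spanned by $m_1,m_2$ and $M''$ by the other $m_i$. The map $H_1(C,M'')\to H_1(D,M'')$ is injective, because $\Sigma_3$ acts trivially on $M''$ and retracts onto $\la s_{12}\ra$. By (\ref{shap}), the map $H_1(C,M')\to H_1(B,M)$ is the injection $H_1(B_{n-2},\Z)\to H_1(B_{n-1},\Z)\otimes\Z/2$. Thus $H_1(C,M)$ embeds in $H_1(B,M)\oplus H_1(D,M)$. The Mayer--Vietoris sequence now shows that $I_M$ is generated by the images of $H_2(B,M)$ and $H_2(D,M)$.

The $2$-primary part of $H_2(D,M)$ comes from the index three subgroup $C$, which lies in $B$. The group $H_2(D,M'')$ is killed by $2$, since a central element acts as $-1$. By the K\"unneth formula, the odd part of $H_2(D,M')$ is that of $H_2(\Sigma_3,M')$. For $M=H^*$ it vanishes by (\ref{conn}). For $M=H$ it comes from $\la\theta\ra$, so its image is generated by $t$.

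Now apply the K\"unneth formula to (\ref{shap}). The terms $H_2(\la\iota_1\ra,\Z m_1)$ and $\mathrm{Tor}(\Z/2,H_1(B_{n-1},\Z))$ come from the subgroups $\la\iota_1,\beta\ra$ with $\beta=\iota_2$ or $s_{23}$. The second homology of such a subgroup has the basis $[\iota_1;m_1]$, $[\iota_1\beta;m_1]$. This gives $a_1,a_2,b$. The remaining term $H_2(B_{n-1},\Z)\otimes\Z/2$ gives $c$, $d$ and $\la\iota_2,\iota_3;m_1\ra$. The last class equals $a_1+a_3$ by Lemma \ref{torus}(ii).

Finally, $m_1=\pm(\kappa-1)m_n$, where $\kappa=E_{n1}$ for $H$ and $\kappa=E_{1n}$ for $H^*$. By Lemma \ref{torus}(i), each of the three torus classes vanishes as soon as it does not involve the index $n$.
\end{proof}

We turn to $Z_M$. Two roses which differ by a Nielsen move lie in a unique theta, so a closed sequence of Nielsen moves defines a cycle in $Y$. For a basis $(x,y,z,w,\dots)$ of $F_n$, where $w$ is absent if $n=3$, let $P$ be the pentagon
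\[ (x,y,z)\to(xy,y,z)\to(xy,yz,z)\to(xyz,yz,z)\to(x,yz,z)\to(x,y,z). \]
We also define four squares, up to sign. Their vertices are obtained by the following substitutions, with $i,j\in\{0,1\}$:
\begin{align*}
Q(x,y;z)&:\ (x,y)\mapsto(xz^i,yz^j), & S(x;y,z)&:\ x\mapsto y^ixz^j,\\
T&:\ (x,z)\mapsto(xy^i,zw^j), & U(x;z)&:\ x\mapsto z^ixz^j.
\end{align*}
The notation suppresses the other basis elements. Since $G$ is transitive on bases, an identity in $Z_M$ which holds for one basis holds for all.

\begin{lem}\label{gen}
For $n\ge3$, the group $H_1(Y,\Z)$ is generated by the cycles of types $P,Q,S,T,U$.
\end{lem}

\begin{proof}
In this proof $f,g,f',g'$ denote letters $x_i^{\pm1}$. Gersten \cite{Ger} presents $\mathrm{Aut}^+F_n$, for $n\ge3$, by the generators $E_{fg}:f\mapsto fg$ with $f\ne g^{\pm1}$. Put $w_{fg}=E_{gf}E_{f^{-1}g}E_{g^{-1}f^{-1}}$. His relators are
\begin{gather*}
E_{fg}E_{fg^{-1}},\qquad w_{fg}w_{f^{-1}g},\qquad w_{fg}^4,\\
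[E_{fg},E_{f'g'}]\quad(f\ne f',g'^{\pm1};\ g\ne f'^{\pm1}),\qquad
[E_{fg},E_{gg'}]E_{fg'^{-1}}\quad(f\ne g'^{\pm1}).
\end{gather*}
Read from right to left, a word is a sequence of Nielsen moves on ordered bases. The word $w_{fg}$ runs through the three roses of one theta, so it gives the zero cycle.

A closed path in $Y$ lifts to a word representing a signed permutation of determinant one. Such a permutation is a product of the $w_{fg}$, so we can make the word a relation without changing the cycle. Hence $H_1(Y,\Z)$ is generated by the translates of the cycles of the relators. Those in the first line give zero. Those in the second line give the four kinds of squares and the pentagon.
\end{proof}

We need two kinds of identities among these cycles. For the first, take the standard basis, so that $(x,y,z)=(l_{12},l_{23},l_{34})$. Every tree on $\{1,2,3,4\}$ gives a rose, consisting of the $l_{ij}$ for its edges $ij$ and of $x_4,\dots,x_n$. Let $[ijkl]$ be the $1$-chain of the two Nielsen moves which lead from the star with centre $i'=j$, through the path with consecutive vertices $i,j,k,l$, to the star with centre $k$. Then $[lkji]=-[ijkl]$. Two successive moves inside one theta give the same chain as a single move. Comparing vertices, we therefore find
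\begin{align*}
P&=[1234]+[1342]-[1243],\\
Q_0&:=[1234]+[1324]=\pm Q(l_{12},l_{42};l_{23}),\\
S_0&:=[1234]-[2134]+[2143]-[1243]=\pm S(l_{23};l_{12},l_{34}).
\end{align*}
Let $P_{ijkl}=\pi P$, where $\pi\in\Sigma_4$ sends $1,2,3,4$ to $i,j,k,l$. Substitution gives
\begin{equation}\label{QS}
\begin{split}
Q_0&=P_{1234}+P_{1324}=P_{1423}+P_{1432}=-P_{4231}-P_{4321},\\
S_0&=-P_{2134}-P_{1243}.
\end{split}
\end{equation}
We shall use these identities together with the rule $\pi P\otimes m=P\otimes\pi^{-1}m$.

The identities of the second kind are prisms. They play the role of the commutator calculations in \cite{Sa2}. Suppose that $\kappa\in G$ changes every rose of a cycle $O$ by a Nielsen move. Then $\kappa O-O$ is the sum of the side squares of the prism between $O$ and $\kappa O$. Hence
\begin{equation}\label{prism}
O\otimes(\kappa^{-1}-1)m=\sum\pm(\text{side})\otimes m .
\end{equation}
For $O=P$ we list the sides in the order of the edges of $P$.
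\begin{enumerate}
\item[(A)] For $\kappa:x\mapsto zx$ they are
\[ S(x;z,y),\quad Q((zxy)^{-1},y;z),\quad U(xy;z),\quad S(x;z,yz),\quad Q((zx)^{-1},y;z). \]
\item[(B)] For $\kappa:x\mapsto wx$ they are $S(x;w,y)$, $T$, $S(xy;w,z)$, $S(x;w,yz)$, $T$.
\item[(C)] For $\kappa:w\mapsto wz$ they are $T$, $Q(y,w;z)$, $Q(xy,w;z)$, $T$, $Q(y,w;z)$.
\end{enumerate}
Here $T$ denotes some square of type $T$. The third side always refers to the basis $(xy,yz,z,w,\dots)$.

For the standard basis put $p=P\otimes m_1$. If $n\ge4$, put $\nu=P\otimes m_4$.

\begin{lem}\label{ZM}
Let $n\ge3$. Then $T\otimes m=0$ for all $m$, and $Z_M$ is generated by the $P\otimes m_i$ with $i\le4$. We have $2\nu=0$, and $Q_0\otimes m_i=S_0\otimes m_i=0$ for $i\ge4$. If $n\ge5$, then $\nu=0$.
\end{lem}

\begin{proof}
The two moves of $T$ lie in thetas whose symmetric groups $\Sigma_3$ act on $\la x,y\ra$ and $\la z,w\ra$ respectively. The module $M$ is the sum of the fixed submodules of these two groups, so we may assume that one of them fixes $m$. A transposition in that group reverses $T$, and the three rotations of $T$ have sum zero. Thus $T\otimes m$ is killed by $2$ and by $3$.

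Prism (A) expresses $U$ through $P,Q,S$, and (\ref{QS}) expresses $Q,S$ through $P$. By Lemma \ref{gen}, $Z_M=P\otimes M$. Since $B_{n-3}$ fixes $P$, we have $P\otimes m_i=\nu=-\nu$ for $i\ge4$. The assertion about $Q_0$ and $S_0$ follows from (\ref{QS}). For $n\ge5$, the prisms over $P$ with $\kappa=E_{45}$ and $\kappa=E_{54}$ have only sides of type $T$. Taking $m=m_5$ in the appropriate one gives $\nu=0$.
\end{proof}

\vspace{1em}

The first way of detecting classes uses Stiefel--Whitney classes. By a \emph{family} over a finite $G$-set $\Omega$ we mean a finite-dimensional real representation $W=\bigoplus_{\omega\in\Omega}W_\omega$ with $gW_\omega=W_{g\omega}$. It defines a vector bundle over $EG\times_G\Omega$. Suppose that $\omega\mapsto u_\omega$ is an equivariant map from $\Omega$ to $\Hom(M,\F_2)$. The map $m\mapsto\sum u_\omega(m)\omega$, followed by evaluation of $w_2$, gives a homomorphism
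\[ w_W:H_2(G,M)\to H_2(G,\F_2[\Omega])=H_2(EG\times_G\Omega,\F_2)\to\F_2 . \]
For an involution $g$, let $k_\omega$ be the multiplicity of the eigenvalue $-1$ of $g$ on $W_\omega$. Then
\begin{equation}\label{w2}
w_W([g;m])=\sum_{g\omega=\omega}u_\omega(m)\binom{k_\omega}{2}.
\end{equation}
Similarly, for commuting involutions $\alpha$ and $\beta$,
\begin{equation}\label{w2t}
w_W(\la\alpha,\beta;m\ra)=\sum_{\alpha\omega=\beta\omega=\omega}u_\omega(m)\,w_2(W_\omega)[\text{torus}].
\end{equation}
The other orbits contribute nothing to (\ref{w2t}), since the transfer of the integral torus class to a cyclic subgroup is zero.

We use two sources of families. Let $J$ be the augmentation ideal of $\Z[F_n]$. For $\phi\in V^*$, let $\Z_\phi$ be $\Z$ with $f\in F_n$ acting as $(-1)^{\phi(f)}$, and put $J_\phi=\Z_\phi\otimes_{F_n}J$. This lattice has the basis $dx_i=1\otimes(x_i-1)$, and $J_\phi/2J_\phi=V$. The spaces $J_\phi\otimes\R$ form a family over $V^*$, which we call $\mathcal J$; compare \cite{GL}. Permutations permute the $dx_i$, and
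\begin{equation}\label{fox}
\iota_i(dx_i)=-(-1)^{\phi_i}dx_i,\qquad \iota_i(dx_j)=dx_j\quad(j\ne i).
\end{equation}

Next let $K$ be a lattice of rank three, and let $0\ne u\in K/2K$. The lifts of $u$ to $K/4K$, taken up to sign, form a torsor under $(K/2K)/\la u\ra$. Let $W(K,u)$ be the real vector space on these four points. An automorphism $1+2X$ of $K$ acts on them as translation by $Xu$. For $n=3$ and $K=\Hom(M,\Z)$, this family gives a homomorphism $q:H_2(G,M)\to\F_2$. By (\ref{w2}), $q(a_k)$ counts the $u$ with $u_1=1$ and $u_i=1$ for some $i>k$. There are $3,2,0$ of these for $k=1,2,3$. Since $\tau$ and $\iota_1$ agree on $H$,
\begin{equation}\label{q}
q(a_1)=q(a')=1,\qquad q(a_2)=q(a_3)=0 .
\end{equation}

The second way uses cup products. Put $\bar J=J/2J$. The extension of $\bar J/\bar J^2$ by $\bar J^2/\bar J^3$ defines a class $h\in H^1(G,\Hom(V,V\otimes V))$, which is the reduction of Kawazumi's class \cite{Kaw}. On the elements acting trivially on $V$ it restricts to a homomorphism, and the Magnus expansion gives
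\begin{equation}\label{h}
\begin{split}
h(\iota_1\cdots\iota_k)&=\textstyle\sum_{i\le k}e_i^*\otimes e_i\otimes e_i,\\
h(\tau)&=e_1^*\otimes e_1\otimes e_1+e_2^*\otimes(e_1\otimes e_2+e_2\otimes e_1).
\end{split}
\end{equation}
Let $h',h''$ be any classes of degree one with coefficients in $\F_2[GL(V)]$-modules $N',N''$. Let $\Phi$ be an invariant trilinear form on $N'\times N''\times M/2M$. Evaluation of $h'\cup h''$ by means of $\Phi$ is a homomorphism $H_2(G,M)\to\F_2$. For an involution $g$ acting trivially on $V$, it sends
\begin{equation}\label{cup}
[g;m]\mapsto\Phi(h'(g),h''(g),m).
\end{equation}

The third way uses the holomorph $\Gamma=F_n\rtimes G$. The spectral sequence of this split extension identifies $H_2(G,H)$ with the kernel of $H_3(\Gamma,\Z)\to H_3(G,\Z)$. Suppose that $g\in G$ has order $r$, that $f\in F_n$, and that $(fg)^r=1$. The elements $fg$ and $g$ define two homomorphisms $\Z/r\to\Gamma$. Let $\{f,g\}\in H_2(G,H)$ be the difference of the two images of the standard generator of $H_3(\Z/r,\Z)$. It is killed by $r$, and by naturality it comes from $H_2(\la g\ra,H)$.

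A virtual real bundle $\xi$ with $w_1=w_2=0$ has an integral characteristic class $\lambda(\xi)$ of degree four, usually written $p_1/2$; see \cite{Tho}. It is additive, it satisfies $2\lambda=p_1$, and it reduces to $w_4$ modulo $2$. For oriented $\eta$ one has $\lambda(2\eta)=-c_2(\eta\otimes\mathbf C)=p_1(\eta)$.

Let $W$ be a family over $V^*$. Extend it to representations $W^+$ and $W^0$ of $\Gamma$ by letting $f\in F_n$ act on $W_\phi$ as $(-1)^{\phi(f)}$ and as $1$ respectively. Put $\xi_W=W^+-W^0$.

\begin{lem}\label{lambda}
For $n\ge4$, we have $w_1(\xi_W)=w_2(\xi_W)=0$. There is a homomorphism $\lambda_W:H_2(G,H)\to\R/\Z$ whose value on $\{f,g\}$ has the same order as the restriction of $\lambda(\xi_W)$ to $\la fg\ra$.
\end{lem}

\begin{proof}
By (\ref{H1}), the inclusion $G\to\Gamma$ is a homology isomorphism in degrees $\le2$. As $\xi_W$ is trivial on $G$, the first assertion follows. Real Pontryagin classes of flat bundles vanish. Hence $\lambda(\xi_W)$ is the Bockstein of a class in $H^3(\Gamma,\R/\Z)$, and we evaluate this class on $H_3(\Gamma,\Z)$. For finite groups this Bockstein is an isomorphism, and $\xi_W$ is trivial on $\la g\ra$. The assertion about orders follows.
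\end{proof}

\section{The proof of the main theorem}\label{proof}

For $n=1$ both groups are $H_2(\Z/2,\Z^-)=\Z/2$.

Let $n=2$. The group $\Lambda=G/F_2=GL(2,\Z)$ is the amalgam of $B$ and $D'=\Sigma_3\times\{\pm1\}$ over $C'=\la s_{12}\ra\times\{\pm1\}$. Put $\Delta=\la\iota_1,\iota_2\ra=\{\pm1\}\times\la\iota_2\ra$. If a $B$-module $N$ is induced from a $\Delta$-module $N_0$, then Shapiro's lemma identifies $H_*(C',N)\to H_*(B,N)$ with
\begin{equation}\label{two}
H_*(\{\pm1\},N_0)\to H_*(\Delta,N_0).
\end{equation}

First take $N=M$ and $N_0=\Z m_1$. Then (\ref{two}) is split injective, with cokernel $\Z/2$ in degree two. Also $H_*(D',M)=0$: it is killed by $2$ because $-1$ is central, and it is $3$-primary because $H_*(\la\theta\ra,M)$ is. Hence $H_2(\Lambda,M)=\Z/2$, and $H_*(B,M)\to H_*(\Lambda,M)$ is split surjective. This map factors through $H_*(G,M)$. The spectral sequence of $G\to\Lambda$ therefore gives
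\[ H_2(G,M)\cong\Z/2\oplus H_1(\Lambda,H\otimes M). \]

Now take $N=H\otimes M$ and $N_0=\Z\oplus\det$. By (\ref{two}), $H_0(C',N)=\Z^2$, and $H_1(C',N)=(\Z/2)^2$ embeds in $H_1(B,N)=(\Z/2)^3$. Furthermore,
\[ H_1(D',N)\cong(N/2N)_{\Sigma_3}\oplus H_1(\Sigma_3,N)\cong\Z/2\oplus H_2(\Sigma_3,M). \]
For the last isomorphism, tensor $0\to H\to\Z^3\to\Z\to0$ with $M$, which is free over $\Sigma_2$. This freeness also shows that $H_2(\Sigma_3,M)$ is a $3$-group. It is $H_3(\Sigma_3,\Z)/H_3(\Sigma_2,\Z)=\Z/3$ for $H$, and it is zero for $H^*$ by (\ref{conn}). Both $N_B$ and $N_{D'}$ have rank one. The Mayer--Vietoris sequence thus gives
\[ H_1(\Lambda,N)\cong(\Z/2)^2\oplus H_2(\Sigma_3,M)\oplus\Z^r, \]
where $r$ is the rank of $N_\Lambda$. We have $r=0$ for $H$ and $r=1$ for $H^*$. This proves the row $n=2$.

The rest of Theorem \ref{main} is contained in the next two propositions.

\begin{prop}\label{P1}
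For $n=3$, $n=4$, $n=5$ and $n\ge6$, the group $H_2(G,H)$ is respectively $(\Z/2)^3\oplus\Z/12$, $\Z/2\oplus\Z/4$, $\Z/2$ and $0$. For $n=5$ it is generated by $\gamma$.
\end{prop}

\begin{prop}\label{P2}
For $n\ge3$, the group $H_2(G,H^*)$ is a vector space over $\F_2$. For $n=3$, $n=4$, $n=5$ and $n\ge6$, it has respectively the basis
\[ \{a_1,a_2,a_3,a',\gamma\},\qquad\{a_1,c,\gamma\},\qquad\{a_1,\gamma\},\qquad\{a_1\}. \]
\end{prop}

\subsection{The proof of Proposition \ref{P1}}\label{SH}

Here $M=H$. Steps 1 and 2 bound the order of $H_2(G,H)$, and the other steps show that the bound is attained.

\vspace{0.5em}

{\bf Step 1.} We bound $\ker\varphi$. Write $l_{ij}$ also for its class in $H$, and put $p_{ij}=P\otimes l_{ij}$. Then $p_{ij}+p_{jk}=p_{ik}$ and $p=p_{12}$. Tensoring the first line of (\ref{QS}) with $l_{12}$ gives
\[ p_{12}+p_{13}=p_{13}+p_{14}=p_{24}+p_{34}. \]
Hence $p_{24}=0$, and $p_{12}+p_{13}=p_{34}=p_{12}-p_{13}$. Put $\ep=p_{13}$. Then $2\ep=0$, and all $p_{ij}$ lie in the span of $p$ and $\ep$.

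The second line of (\ref{QS}) gives $S_0\otimes l_{12}=S_0\otimes l_{34}=0$ and $S_0\otimes l_{23}=-p_{13}-p_{24}=\ep$. With Lemma \ref{ZM}, this says that
\[ S(x;y,z)\otimes m=(\text{the coefficient of $x$ in $m$})\,\ep \]
for every basis $(x,y,z,\dots)$. For $n\ge4$, apply prism (B) with $m=x$. Each of the three sides of type $S$ contributes $\ep$, so $\nu=\ep$. Thus $Z_H$ is generated by $p$ and $\ep$ for all $n\ge3$, and $\ep=0$ for $n\ge5$.

The coinvariants of $H$ under $B$ and $D$ are finite, and those under $C$ have rank one. So $H_1(\widetilde G,H)$ is infinite. By (\ref{H1}) and (\ref{five}), $\varphi(p)$ has infinite order for $n\ge4$. The same holds for $n=3$, because (\ref{five}) is natural with respect to increasing $n$. Therefore $\ker\varphi\subset\{0,\ep\}$.

\vspace{0.5em}

{\bf Step 2.} We reduce the generators of $I_H$ for $n\ge4$. Since $e_1=(E_{21}-1)e_2$, Lemma \ref{torus}(i) gives $\la E_{31},E_{41};e_1\ra=0$. Apply Lemma \ref{torus}(ii) to this class, with $g=\iota_1$ and with $g=\iota_1\iota_2$. The last three terms vanish, because $e_1\in(1-g')H$ for each of the three involutions $g'$. Hence $a_1=a_2=0$, and so $a_3=0$. For $n\ge5$, the same argument with $E_{41}$, $E_{51}$ and $g=\iota_1s_{23}$ gives $b=0$.

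To see that $t=0$, identify $F_4$ with the fundamental group of the following graph. It has a base vertex $v_0$, edges $y_1,y_2,y_3$ from $v_0$ to $v_1$, and edges $z_1,z_2,z_3$ from $v_1$ to $v_2$. Let $\theta'$ permute the $y_i$ cyclically, and let $\theta''$ do the same to the $z_i$. Then $t=\pm[\theta'';z_1-z_2]$.

The group $\Sigma_3$ which permutes the $y_i$ acts trivially on the span $N$ of the $z_i-z_j$. Since $H_*(\la\theta''\ra,N)$ is killed by $3$, the K\"unneth formula shows that the projection $\Sigma_3\times\la\theta''\ra\to\la\theta''\ra$ induces an isomorphism on $H_2(-,N)$. Hence $t=\pm[\theta'\theta'';z_1-z_2]$. The homotopy equivalence $\kappa:y_i\mapsto y_iz_i$, $z_i\mapsto z_i^{-1}$ commutes with $\theta'\theta''$, and $(\kappa-1)(y_1-y_2)=z_1-z_2$. So $t=0$ by conjugation invariance.

By Lemma \ref{image}, $I_H$ has order at most $48$ for $n=3$. It is generated by $b,c$ for $n=4$ and by $d$ for $n=5$, and it vanishes for $n\ge6$. Together with Step 1, this gives
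\begin{equation}\label{upH}
|H_2(G,H)|\le96,\ 8,\ 2,\ 1\quad\text{for } n=3,\ n=4,\ n=5,\ n\ge6 .
\end{equation}

\vspace{0.5em}

{\bf Step 3.} We show that $\{x_1,\theta\}$ has order three for $n=3$. The class is defined, since $x_1\theta(x_1)\theta^2(x_1)=1$. Let $\Gamma$ act by conjugation on the set of subgroups of index three in $F_3$.

Let $g$ be an automorphism of order three which preserves such a subgroup. It fixes one of the three cosets, and hence all of them. So the number of subgroups fixed by $g$ is half the number of transitive homomorphisms $\psi:F_3\to\Sigma_3$ with $\psi g=\psi$.

For $g=\theta$, invariance means that $\psi(x_2)=\psi(x_1)^{-1}$ and $\psi(x_1)^3=1$. There are $12+2$ transitive solutions. For $g$ induced by $x_1\theta$, we need in addition that $\psi(x_3)$ commute with $\psi(x_1)$, which leaves $6+2$. Thus $\theta$ and $x_1\theta$ fix $7$ and $4$ subgroups, and their numbers of $3$-cycles differ by one.

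The second Chern class of a permutation representation of $\Z/3$ with $k$ free orbits is $k$ times a fixed generator of $H^4(\Z/3,\Z)$. So the two maps from $\Z/3$ to the symmetric group of our set differ on $H^4(-,\Z)$, and hence on $H_3(-,\Z)$. Therefore $\{x_1,\theta\}\ne0$.

\vspace{0.5em}

{\bf Step 4.} We treat $n=4$ and $n=5$. Let $\mathcal R$ be the family $\R[V^*]$ over $V^*$. Taking the characters of $V$ as a basis of the functions on $V$, we see that $\mathcal R^+$ and $\mathcal R^0$ are the permutation representations of the affine and the linear action of $\Gamma$ on $V$.

The class $\{x_1,\rho\}$ is defined, since $l_{12}l_{23}l_{34}l_{41}=1$, and it is a multiple of $\gamma$. In rank three, $V$ is the set of even subsets of $\{1,2,3,4\}$, on which $\rho$ has orbits of sizes $1,1,2,4$. The affine map $x_1\rho$ is conjugate to the action of $\rho$ on the odd subsets, with orbits of sizes $4,4$. Each further generator doubles these sets. Hence
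\begin{equation}\label{rho}
\xi_{\mathcal R}|_{\la x_1\rho\ra}=2^{n-3}(\eta-\R^2),\qquad
\lambda(\xi_{\mathcal R})|_{\la x_1\rho\ra}=2^{n-4}p_1(\eta),
\end{equation}
where $\eta$ is the plane with the rotation of order four. The class $p_1(\eta)$ generates $H^4(\Z/4,\Z)$. By Lemma \ref{lambda}, $\gamma\ne0$ for $n=5$, which settles this rank by (\ref{upH}). Also $\gamma$ has order four for $n=4$, and hence for $n=3$.

For $n=4$ it remains to find two different elements of order two. Let $g_1=\iota_1s_{34}$ and $g_2=\iota_1\iota_2s_{34}$. By a comparison of characters, the restriction of $\xi_W$ to $\la x_1g_i\ra$ is $k(\mathrm{sign}-\R)$, where
\[ k=\sum_{\phi_1=1,\ \phi_3=\phi_4}\mathrm{tr}(g_i\,|\,W_\phi). \]
Its class $w_4$ is non-zero for $k=4$ and zero for $k=8$. For $W=\mathcal R$ we get $k=4$ in both cases, so both classes $\{x_1,g_i\}$ are non-zero. For $W=\mathcal J$, formula (\ref{fox}) gives $k=8$ for $g_1$ and $k=4$ for $g_2$, so the classes are different. By (\ref{upH}), $H_2(G,H)\cong\Z/2\oplus\Z/4$.

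\vspace{0.5em}

{\bf Step 5.} Let $n=3$. By (\ref{q}), the homomorphism $q$ takes the values $1,0,0$ on $a_1,a_2,a_3$. By (\ref{w2}) and (\ref{fox}), $w_{\mathcal J}$ takes the values $0,0,1$; here $u_\phi=\phi$, and the only non-zero term is that of $\phi=e_1^*$ on $a_3$.

To detect $a_2$, we evaluate $h\cup h$ by means of the invariant form
\[ \Phi(A,A',m)=\sum_{(\phi,\psi)}(\phi\otimes\phi)(Au)\cdot(\phi\otimes\psi)(A'u)\cdot\psi(m). \]
The sum runs over the ordered pairs of linearly independent elements of $V^*$, and $u$ is the non-zero vector killed by both. By (\ref{h}) and (\ref{cup}), the value on $a_2$ is
\[ \sum_{(\phi,\psi)}(u_1\phi_1+u_2\phi_2)(u_1\phi_1\psi_1+u_2\phi_2\psi_2)\psi_1 . \]
The first factor equals $u_3\phi_3$. The non-zero terms are those for which $(u;\phi,\psi)$ is one of
\begin{gather*}
(101;101,111),\quad(101;111,101),\quad(011;011,111),\\
(111;101,110),\quad(111;011,110).
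\end{gather*}
So the value is $1$.

These three homomorphisms show that $a_1,a_2,a_3$ span a direct summand $(\Z/2)^3$. By (\ref{upH}), a complement has order at most $12$. By Steps 3 and 4, it contains elements of orders three and four, so it is $\Z/12$. Proposition \ref{P1} follows. \qed

\subsection{The proof of Proposition \ref{P2}}

Here $M=H^*$. Again the first two steps give an upper bound.

\vspace{0.5em}

{\bf Step 1.} We bound $Z_{H^*}$. For $1\le i\le4$, define $\delta_i\in H^*$ by $\delta_i(l_{jk})=\delta_{ij}-\delta_{ik}$ and $\delta_i(x_j)=0$ for $j\ge4$. The $\delta_i$ are permuted by $\Sigma_4$, have sum zero, and span the same subgroup as $e_1^*,e_2^*,e_3^*$. Put $p_i=P\otimes\delta_i$, so that $p=p_1$. Tensoring the first line of (\ref{QS}) with $\delta_2$ gives
\[ p_2+p_3=p_3+p_4=-p_2-p_3 . \]
Put $\ep=p_2+p_3$. Then $2\ep=0$, $p_2=p_4=\ep-p$ and $p_3=p$.

By (\ref{QS}), the elements $Q_0\otimes\delta_i$ are $2p,\ep,\ep,-2p$, and $S_0\otimes\delta_i=\ep$ for all $i$. With Lemma \ref{ZM}, this says that
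\begin{align*}
Q(x,y;z)\otimes m&=m(z)\ep\pm2(m(x)-m(y))p,\\
S(x;y,z)\otimes m&=(m(y)+m(z))\ep
\end{align*}
for every basis.

We claim that $2p=0$. Let $x^*,y^*,\dots$ be the dual basis, and put $\mu=U(x;z)\otimes y^*$. Inverting $y$ shows that $2\mu=0$. Apply prism (A) with $m=y^*-x^*$. This element is fixed by $\kappa$, and it is dual to $yz$ in the basis $(xy,yz,z,\dots)$. The five sides contribute $\ep,\pm2p,\pm\mu,\ep,0$. Hence $\mu=2p$ and $4p=0$.

Next apply (\ref{prism}) to $O=U(x;z)$, with $\kappa:y\mapsto yz$ and $m=z^*$. The left side is $\mu$. The sides of the prism are $Q(z^ix,y;z)$ and $Q((zxz^i)^{-1},y;z)$ for $i=0,1$. They contribute $\ep+2ip$ and $\ep+2(i+1)p$, and the total is zero. Thus $2p=\mu=0$.

For $n\ge4$, prism (B) with $m=w^*$ gives $p=3\ep=\ep$. Prism (C) with $m=z^*$ gives $\nu=3\ep=\ep$. By Lemma \ref{ZM}, the order of $Z_{H^*}$ is at most $4$ for $n=3$, at most $2$ for $n=4$, and $1$ for $n\ge5$.

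\vspace{0.5em}

{\bf Step 2.} We reduce the generators of $I_{H^*}$. In the basis $(l_{23},l_{12},l_{43})$, the even permutation $(14)(23)$ acts as $\iota_1s_{23}$. By (\ref{conn}) and the naturality of the connecting homomorphism, $b=0$. Note that (\ref{conn}) also gives $2\gamma=0$.

Let $n\ge4$. Each of the involutions $\iota_2E_{32}$, $\iota_2E_{42}$ and $\iota_2E_{32}E_{42}$ is a transposition in a suitable basis of $\la x_2,x_3,x_4\ra$. For instance, the last one exchanges $x_3$ with $x_3x_2^{-1}$ and fixes $x_4x_3^{-1}$. Lemma \ref{torus}(ii) with $g=\iota_1\iota_2$ therefore gives
\[ \la E_{32},E_{42};e_1^*\ra=a_2+3b=a_2 . \]
Now consider the $3$-torus defined by $E_{12},E_{32},E_{42}$. The boundary of its top cell with coefficient $e_2^*$ is a signed sum of three conjugates of the torus class above. Since $2a_2=0$, it follows that $a_2=0$.

By Lemma \ref{image}, $I_{H^*}$ is generated by $a_1,a_2,a_3$ for $n=3$, by $a_1,c$ for $n=4$, by $a_1,d$ for $n=5$, and by $a_1$ for $n\ge6$. Hence
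\begin{equation}\label{upD}
|H_2(G,H^*)|\le32,\ 8,\ 4,\ 2\quad\text{for } n=3,\ n=4,\ n=5,\ n\ge6 .
\end{equation}
All classes listed in Proposition \ref{P2} are killed by $2$, so it remains to prove their independence.

\vspace{0.5em}

{\bf Step 3.} We separate $\gamma$ from the other classes. Let $n=5$, $\bar G=GL(V)$ and $\bar\Gamma=V\rtimes\bar G$. We first show that the class $\gamma\in H_2(G,H)$ has non-zero image in $H_2(\bar G,V)$.

By (\ref{H1}), $H_0(\bar G,V)=H_1(\bar G,V)=0$, and clearly $H_0(\bar G,\Lambda^2V)=0$. So $\bar G\to\bar\Gamma$ is a homology isomorphism in degrees $\le2$. As in Lemma \ref{lambda}, the class $\lambda(\xi_{\mathcal R})$ is therefore defined on $\bar\Gamma$, and gives a homomorphism $\bar\lambda:H_3(\bar\Gamma,\Z)\to\R/\Z$. By (\ref{rho}), $\bar\lambda$ is non-zero on the image $\zeta$ of $\{x_1,\rho\}$.

Suppose that $\gamma$ maps to zero in $H_2(\bar G,V)$. In the spectral sequence of $\bar\Gamma\to\bar G$, the class $\zeta$ then has zero components in bidegrees $(3,0)$ and $(2,1)$. Bell \cite{Bel} showed that $H^1(GL(5,\F_2),\Lambda^iV)=0$ for $1\le i\le4$. By duality, the term $H_1(\bar G,\Lambda^2V)$ in bidegree $(1,2)$ vanishes. So $\zeta$ comes from $H_3(V,\Z)$.

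On $V$, however, $\xi_{\mathcal R}$ is the regular representation minus a trivial one. Its total Stiefel--Whitney class is $\prod_{\phi\in V^*}(1+\phi)$, whose non-constant terms are the Dickson invariants, of degrees $\ge16$. Reduction modulo $2$ is injective on $H^4(V,\Z)$. Hence $\lambda(\xi_{\mathcal R})$ vanishes on $V$, and $\bar\lambda(\zeta)=0$. This is a contradiction.

There is an isomorphism of $\la\rho\ra$-modules $V\to V^*$ which sends $e_1$ to $e_1^*$. It identifies the pair $(GL(V),V)$ with $(GL(V^*),V^*)$, and the images of the two classes $\gamma$ with each other. Thus, for $3\le n\le5$, the map
\[ H_2(\Aut F_n,H^*)\to H_2(\Aut F_5,H^*)\to H_2(\bar G,V^*) \]
is non-zero on $\gamma$. It kills $a_k$, $a'$ and $c$, since $\tau$ and the $\iota_i$ are trivial in $\bar G$.

\vspace{0.5em}

{\bf Step 4.} We detect the $a_k$ and $a'$. For $A\in V^*\otimes V\otimes V$, let $\overline A\in V$ be the contraction of the first two factors. Regard $\det$ as a class in $H^1(G,\F_2)$. By (\ref{cup}), there is a homomorphism on $H_2(G,H^*)$ with the value $\det(g)\,m(\overline{h(g)})$ on $[g;m]$, for every involution $g$ acting trivially on $V$. It shows that $a_1\neq0$ in every rank.

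Let $n=3$. The simple group $GL(3,\F_2)$ has a faithful representation of degree three over $\Q(\sqrt{-7})\subset\Q_2$. An invariant $\Z_2$-lattice gives a splitting of $GL(3,\Z/4)\to GL(3,\F_2)$. Hence there is a class $X\in H^1(G,\mathrm{End}\,V)$ such that every $g$ acting trivially on $V$ acts on $H/4H$ as $1+2X(g)$. From (\ref{q}), (\ref{h}) and (\ref{cup}) we obtain four homomorphisms with the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccc}
\text{value on }[g;m] & a_1&a_2&a_3&a'\\ \hline
\det(g)\,m(\overline{h(g)}) &1&0&1&0\\
m(X(g)\overline{h(g)}) &1&1&1&0\\
m(\overline{h(g)\circ X(g)}) &1&1&1&1\\
q([g;m]) &1&0&0&1
\end{array}
\]
This matrix is invertible over $\F_2$. Together with Step 3 and (\ref{upD}), this settles every $n\ne4$.

\vspace{0.5em}

{\bf Step 5.} Let $n=4$. In rank five the class $c$ dies and $a_1$ survives. By Step 3, it therefore suffices to show that $c\ne0$.

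For $0\ne\phi\in V^*$, let $K_\phi=H_1(F_4,\Z_\phi)$. This is the sublattice of $J_\phi$ on which the sum of the coordinates with $\phi_i=1$ vanishes. It has rank three, and $K_\phi/2K_\phi=\ker\phi\subset V$. Let $\Omega$ be the set of pairs $(\phi,u)$ with $\phi\ne0$ and $0\ne u\in\ker\phi$. We use the family $W(K_\phi,u)$ over $\Omega$ and the map $(\phi,u)\mapsto u\in V=\Hom(H^*,\F_2)$.

Evaluate (\ref{w2t}) on $c=\la\iota_2,s_{34};e_1^*\ra$. A contributing pair satisfies $\phi_3=\phi_4$, $u_3=u_4$ and $u_1=1$. Moreover, $\la\iota_2,s_{34}\ra$ must act faithfully on $W(K_\phi,u)$, since the torus class vanishes in a cyclic group. By (\ref{fox}), this forces $\phi_2=0$. Then $\phi(u)=0$ gives $\phi_1=0$, so $\phi=e_3^*+e_4^*$.

Now $K_\phi$ has the basis $dx_1$, $dx_2$, $dx_3-dx_4$. The involutions $\iota_2$ and $s_{34}$ negate the second and the third vector respectively, and fix the others. They act faithfully on the four lifts only if $u=e_1+e_2+e_3+e_4$. In that case $W(K_\phi,u)$ is the regular representation of $(\Z/2)^2$. Its class $w_2$ is $t_1^2+t_1t_2+t_2^2$ in terms of a basis $t_1,t_2$ of $H^1((\Z/2)^2,\F_2)$, and this is non-zero on the torus. So exactly one pair contributes, and $c\ne0$.

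This proves Proposition \ref{P2}, and with it Theorem \ref{main}. \qed

\end{document}
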